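\documentclass[1p]{elsarticle}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exs}[thm]{Examples}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal S}
\newcommand{\bk}{\mathbf k}
\begin{document}

\title{A criterion for presentations of Specht modules by symmetrized Garnir relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maliakas, Metzaki and Stergiopoulou proved that symmetrized Garnir relations present a Specht module in characteristic zero when certain binomial sums have no zeros. Their condition is necessary for two columns, but not in general. We give a necessary and sufficient condition for any number of columns, in terms of three explicit kinds of obstruction, provided that the zeros are not too close to each other. This proviso always holds for at most two exchanges. For any bound on the number of exchanges it excludes only finitely many pairs of column lengths, and an example shows that it cannot be omitted. We also obtain a sharper sufficient condition that needs no proviso. It implies that for a partition with distinct parts every choice of the numbers of exchanges gives a presentation. The proofs use Gelfand--Tsetlin patterns and Racah polynomials.
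\end{abstract}

\maketitle

\section{Introduction}
We work over a field $K$ of characteristic zero. Let $\lambda$ be a partition of $r$ and let $\mu=\lambda'=(\mu_1,\dots,\mu_\ell)$ list the lengths of its columns. We write $M^\lambda$ for the $\mathfrak S_r$-module of \textit{column tabloids}. It is spanned by symbols $\overline T$, where $T$ is a bijective filling of the diagram of $\lambda$ with $1,\dots,r$, and $\overline T$ is alternating in the entries of each column. The Specht module $S^\lambda$ is the quotient of $M^\lambda$ by the Garnir relations \cite[7.4]{F}.

By the \textit{pair} $c$, where $1\le c\le \ell-1$, we mean the columns $c$ and $c+1$. Fix $\bk=(k_1,\dots,k_{\ell-1})$ with $1\le k_c\le\mu_{c+1}$. The \textit{symmetrized Garnir relations} of the pair $c$ are the elements
\begin{equation}\label{rel}
\psi_c(\overline T)=\tbinom{\mu_{c+1}}{k_c}\overline T-\sum\overline S .
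\end{equation}
Here $S$ runs over the fillings that arise from $T$ when $k_c$ entries of column $c$ trade places with $k_c$ entries of column $c+1$, each set keeping its vertical order. Let $SGR^\lambda(\bk)$ be the span of these elements for all $T$ and $c$. We say that $\bk$ \textit{presents} $S^\lambda$ if $M^\lambda/SGR^\lambda(\bk)\simeq S^\lambda$.

\subsection{Motivation}
Presentations of this kind originate in the work of Friedmann, Hanlon, Stanley and Wachs \cite{FHSW} on the free LAnKe. Friedmann, Hanlon and Wachs \cite{FHW} treated the largest choice $k_c=\mu_{c+1}$, and Brauner and Friedmann \cite{BF} showed that $(1,\dots,1)$ presents every $S^\lambda$. Arbitrary numbers of exchanges were studied by Maliakas, Metzaki and Stergiopoulou \cite{MMS} and by Friedmann \cite{Fr}. For $a\ge b\ge k\ge1$ put
\[
\Sigma_{a,b,k}(j)=\sum_{t=1}^{k}(-1)^{t-1}\tbinom{b-t}{k-t}\tbinom jt\tbinom{a-b+j+t}{t}.
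\]
A \textit{zero} of $(a,b,k)$ is an integer $j$ with $1\le j\le b$ and $\Sigma_{a,b,k}(j)=0$. Let $Z_c$ be the set of zeros of $(\mu_c,\mu_{c+1},k_c)$, and call the pair $c$ \textit{singular} if $Z_c\ne\emptyset$.

\begin{thm}[{\cite[Corollary 6.1, Theorem 6.2]{MMS}}]\label{old}
If no pair is singular, then $\bk$ presents $S^\lambda$. The converse holds if $\ell=2$.
\end{thm}

The proof considers one pair at a time. When there are more than two columns, however, the relations missing at a singular pair may follow from those of its neighbours. Our aim is to determine when this happens.

\subsection{Results}
Put $d_c=\mu_c-\mu_{c+1}$ for $1\le c\le\ell$, where $\mu_{\ell+1}=0$, and put $d_0=\infty$. Thus $d_c$ counts the parts of $\lambda$ equal to $c$. We begin with a sufficient condition.

\begin{thm}\label{suff}
If $\bk$ does not present $S^\lambda$, then there are $p\le q$ such that the pairs $p,\dots,q$ are all singular, $\min Z_p\le d_{p-1}$ and $\min Z_q\le d_{q+1}$. In particular:
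\begin{enumerate}
\item $\bk$ presents $S^\lambda$ if no pair $c$ has a zero in the range $2\le j\le \mu_{c+1}-\mu_{c+2}$.
\item If the parts of $\lambda$ greater than $1$ are distinct, then every $\bk$ presents $S^\lambda$.
\end{enumerate}
\end{thm}

The exact condition involves the following configurations.

\begin{defn}\label{obs}
An \textit{obstruction} is an interval of pairs $p,\dots,q$, where $p\le q$, with one of the following properties.
\begin{enumerate}
\item[(A)] There are $j_c\in Z_c$, $p\le c\le q$, such that $\mu_{c+1}-j_c$ does not depend on $c$, $j_p+\dots+j_q\le d_{p-1}$ and $j_q\le d_{q+1}$.
\item[(B)] There are $j_c\in Z_c$, $p\le c\le q$, such that $\mu_{c}+j_c$ does not depend on $c$, $j_p\le d_{p-1}$ and $j_p+\dots+j_q\le d_{q+1}$.
\item[(C)] We have $p<q$, $2\in Z_c$ for $p\le c\le q$, $d_{p-1}\ge2$, $d_{q+1}\ge2$, and $(d_p,\dots,d_q)$ is one of
\[(0,\dots,0),\qquad(1,0,\dots,0),\qquad(0,\dots,0,1),\qquad(0,1,0).\]
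\end{enumerate}
\end{defn}

We call the pair $c$ a \textit{swap} if $\mu_c=\mu_{c+1}=k_c\ge2$. Its zeros are the even numbers between $2$ and $\mu_c$ \cite[Examples 6.3(2)]{MMS}. Let $z$ be the largest number of zeros of a pair that is not a swap, with $z=0$ if all pairs are swaps. We say that $(\lambda,\bk)$ is \textit{separated} if, for every pair that is not a swap and has a singular neighbour, any two distinct zeros differ by more than $2z+1$. This is automatic if $z\le1$, or if no two consecutive pairs are singular. Our main result is the following.

\begin{thm}\label{main}
If there is an obstruction, then $\bk$ does not present $S^\lambda$. If $(\lambda,\bk)$ is separated, then $\bk$ presents $S^\lambda$ if and only if there is no obstruction.
\end{thm}

For bounded numbers of exchanges, separation can fail at only finitely many pairs of column lengths.

\begin{thm}\label{bounded}
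For every $k_0\ge2$ there is a finite set $\mathcal E(k_0)$ of triples, with $\mathcal E(2)=\emptyset$, such that the following holds. Suppose that each pair $c$ is a swap or satisfies $k_c\le k_0$ and $(\mu_c,\mu_{c+1},k_c)\notin\mathcal E(k_0)$. Then $\bk$ presents $S^\lambda$ if and only if there is no obstruction.
\end{thm}

It is natural to ask whether the equivalence in Theorem \ref{main} holds without separation. It does not, as Examples \ref{exs}(3) shows. We do not have a complete criterion in the non-separated case.

The arguments of \cite{MMS} use a general linear group acting on the entries of a tableau. We use the group $GL_\ell$ acting on the set of columns, and we take from \cite{MMS} the eigenvalues for two columns. Section 2 translates the problem into one about weight vectors of $GL_\ell$. Section 3 deals with three columns and Section 4 with any number of columns. In Section 5 we show that close zeros are rare. Section 6 contains the proofs of the theorems above and some examples.

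\section{Preliminaries}
All modules and relations above are defined over $\mathbb Q$, so we may assume $K=\mathbb R$.

\subsection{Zeros}
Let $d=a-b$ and $x_j=j(j+d+1)$. Since $x_j-x_s=(j-s)(j+d+1+s)$, we have $\Sigma_{a,b,k}(j)=x_jP(x_j)$, where
\begin{equation}\label{P}
P(x)=\sum_{t=1}^k\frac{(-1)^{t-1}}{t!^2}\binom{b-t}{k-t}\prod_{s=1}^{t-1}(x-x_s).
\end{equation}
Hence $(a,b,k)$ has at most $k-1$ zeros. Direct substitution shows that $1$ is never a zero and that, for $b\ge2$,
\begin{equation}\label{two}
2\text{ is a zero of }(a,b,k)\iff (k-1)(d+4)=4(b-1).
\end{equation}
So if $2$ is a zero, then $d=0$ forces $k=b$, and $d=1$ forces $b\equiv1\pmod 5$.

\subsection{Supports and solutions}
For a weakly decreasing $\nu\in\mathbb Z^\ell$, let $V_\nu$ be the irreducible $\mathfrak{gl}_\ell$-module of highest weight $\nu$, and let $V_\nu[\mu]$ be its $\mu$-weight space. We give $V_\nu$ an inner product for which the matrix units $E_{ab}$ and $E_{ba}$ are adjoint.

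Let $v\in V_\nu[\mu]$ and $A\subseteq\{1,\dots,\ell\}$. Decompose $V_\nu$ into irreducible modules for the subalgebra $\mathfrak g_A$ spanned by the $E_{ab}$ with $a,b\in A$. The nonzero projections of $v$ to the summands are its \textit{components on $A$}. The highest weights of the corresponding summands are its \textit{types on $A$}.

For $a<b$, the types on $\{a,b\}$ have the form $(\mu_a+j,\mu_b-j)$ with $j\ge0$. The set of $j$ that occur is the \textit{support} $\cS_{ab}(v)$. On a component of this type, the self-adjoint operator $C_{ab}=E_{ba}E_{ab}$ acts as $j(j+\mu_a-\mu_b+1)$. Thus the support records the eigenspaces of $C_{ab}$ on which $v$ has a nonzero projection. If $a,b\in A$, it is the union of the supports of the components on $A$. We abbreviate $C_c=C_{c,c+1}$ and $\cS_c=\cS_{c,c+1}$. Note that $C_c$ and $C_{c'}$ commute unless $|c-c'|=1$.

A \textit{system} consists of a weakly decreasing $\mu\in\mathbb Z^\ell$ and sets $J_1,\dots,J_{\ell-1}$ of nonnegative integers with $0\in J_c$ and $1\notin J_c$. A \textit{solution} is a vector $v$ of weight $\mu$ with $\cS_c(v)\subseteq J_c$ for all $c$. We write $m_c$ for the least positive element of $J_c$, with $m_c=\infty$ if there is none. The system of $(\lambda,\bk)$ is given by $\mu=\lambda'$ and $J_c=\{0\}\cup Z_c$.

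\begin{lem}\label{transl}
For a partition $\nu$ of $r$ with at most $\ell$ parts, the multiplicity of $S^{\nu'}$ in $M^\lambda/SGR^\lambda(\bk)$ is the dimension of the space of solutions in $V_\nu$. Hence $\bk$ presents $S^\lambda$ if and only if no such $V_\nu$ with $\nu\neq\mu$ contains a nonzero solution.
\end{lem}
\begin{proof}
Send $\overline T$ to $\pm e_{c(1)}\otimes\dots\otimes e_{c(r)}$, where $c(i)$ is the column containing $i$ and the sign is that of the column reading word of $T$. This identifies $M^\lambda\otimes\mathrm{sgn}$ with the $\mu$-weight space of $(\mathbb R^\ell)^{\otimes r}$. By Schur--Weyl duality, $M^\lambda\simeq\bigoplus_\nu S^{\nu'}\otimes V_\nu[\mu]$.

Let $(a,b)=(\mu_c,\mu_{c+1})$. Fixing the entries outside the pair $c$ gives a copy of $M^{(a,b)'}$ that is stable under $\psi_c$ and $C_c$. Its summand $S^{(a+j,b-j)'}$ consists of the vectors of type $(a+j,b-j)$ on $\{c,c+1\}$. By \cite[Lemmas 3.2 and 4.3, Section 6.1]{MMS}, $\psi_c$ acts on this summand as $\Sigma_{a,b,k_c}(j)$. So the image of $\psi_c$ is the sum of the eigenspaces of $C_c$ with $j\notin J_c$. In $V_\nu[\mu]$, the orthogonal complement of the sum of these eigenspaces over all $c$ is the space of solutions.
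\end{proof}

We use two symmetries of systems. We may \textit{shift} all weights by a constant vector. We may also \textit{reverse} the order of the columns, using the automorphism $E_{ab}\mapsto-E_{\ell+1-b,\ell+1-a}$. This sends $\mu$ to $(-\mu_\ell,\dots,-\mu_1)$, does the same to types, and reverses the sequences $(d_c)_{c<\ell}$ and $(\cS_c(v))$.

In a general system, we call the pair $c$ a swap if $d_c=0$, $2\in J_c$ and all elements of $J_c$ are even. By (\ref{two}) this agrees with the earlier definition. If $d_c=0$, the Weyl element $s_c=\exp(E_{c,c+1})\exp(-E_{c+1,c})\exp(E_{c,c+1})$ preserves $V_\nu[\mu]$ and acts as $(-1)^j$ on the $j$-th eigenspace of $C_c$. Conjugation by $s_c$ permutes the operators $C_{ab}$ on $V_\nu[\mu]$ as the transposition $(c,c+1)$ permutes the sets $\{a,b\}$. Therefore, if $c$ is a swap, every solution is fixed by $s_c$, and its supports are unchanged when the indices $c$ and $c+1$ are interchanged. A system is \textit{simple} if every pair is a swap or has $|J_c|\le2$.

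A \textit{chain weight} is a weight with the same sum as $\mu$ that has one of the forms
\[
(x,h,\dots,h),\ \ h<\mu_\ell\quad\text{(first kind)},\qquad (H,\dots,H,y),\ \ H>\mu_1\quad\text{(second kind)}.
\]
Up to a shift, the corresponding modules are symmetric powers of the natural module and of its dual. Their $\mu$-weight spaces are one-dimensional, and the supports are
\begin{equation}\label{chain}
\cS_{ab}=\{\mu_b-h\}\quad\text{and}\quad\cS_{ab}=\{H-\mu_a\},
\end{equation}
respectively. Reversal interchanges the two kinds.

\subsection{Gelfand--Tsetlin patterns}
We recall from \cite[Section 2]{Mo} that $V_\nu$ has an orthonormal basis indexed by patterns. These are sequences of interlacing rows $\Lambda^{1},\dots,\Lambda^{\ell}=\nu$, where $\Lambda^c$ is the type of the basis vector on $\{1,\dots,c\}$. The operator $E_{c,c+1}$ sends a pattern to a combination, with positive coefficients, of all patterns obtained by adding $1$ to an entry of row $c$.

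Fix all rows except row $c$. The entries of row $c$ then range independently over the intervals
\begin{equation}\label{box}
\max(\Lambda^{c+1}_{i+1},\Lambda^{c-1}_{i})\le\Lambda^c_i\le\min(\Lambda^{c+1}_{i},\Lambda^{c-1}_{i-1}),
\end{equation}
where undefined terms are omitted. Those of the resulting patterns that have a given weight form a \textit{slice}. Two patterns in a slice are \textit{adjacent} if they differ by moving one unit from one entry to another. This makes the slice a connected graph. We have:
\begin{enumerate}
\item[(G1)] $C_c$ preserves the span of a slice. Its off-diagonal matrix entries are positive for adjacent patterns and zero otherwise.
\item[(G2)] This span is a weight space in a tensor product of irreducible $\mathfrak{sl}_2$-modules, whose highest weights are the lengths of the intervals (\ref{box}).
\end{enumerate}
Here (G1) follows from $C_c=E_{c,c+1}^*E_{c,c+1}$, and (G2) follows by comparing characters.

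\section{Three columns}
In this section $\ell=3$ and $\dim V_\nu[\mu]=N+1\ge1$. Let $I_{ab}$ be the set of $j\ge0$ such that $(\mu_a+j,\mu_b-j)$ interlaces $\nu$. It is an interval of $N+1$ integers. Apply (G1) to the various orderings of the indices, noting that $E_{ab}E_{ba}-C_{ab}$ is a scalar on $V_\nu[\mu]$. We see that each $C_{ab}$ has simple spectrum, and that in its eigenbasis, ordered by $I_{ab}$, the other two operators are tridiagonal with nonzero off-diagonal entries. Thus any two of them form a Leonard pair in the sense of \cite{T}.

The interlacing inequalities show that $0\in I_{23}$ if and only if $\mu_3\le\nu_2\le\mu_2$. In that case
\begin{equation}\label{e}
\nu=\mu+(N+e,-e,-N),\quad 0\le e\le d_2,\quad I_{12}=[e,e+N],\quad I_{23}=[0,N].
\end{equation}

\subsection{Two lemmas}
\begin{lem}\label{gap}
Let $0\ne v\in V_\nu[\mu]$. Let $\cS\subseteq I$ and $\cS'\subseteq I'$ be the supports of $v$ and the intervals for two different sets $\{a,b\}$. Suppose that $\cS'$ has $n$ positive elements.
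\begin{enumerate}
\item If $|\cS'|=1$, then $\cS$ contains both ends of $I$ and does not miss two consecutive elements of $I$. If moreover $\cS'$ consists of an end of $I'$, then $\cS=I$. In particular, $|\cS|=|\cS'|=1$ implies $N=0$.
\item If $0\in\cS'$, then every element of $I$ is within distance $n$ of $\cS$.
\item Successive elements of $\cS$ differ by at most $2n+1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $C'$ be the operator belonging to $\cS'$, written as a tridiagonal matrix indexed by $I$. By the three-term recurrence, an eigenvector of $C'$ cannot vanish at an end or at two consecutive places. By the Perron--Frobenius theorem, applied after changing signs of basis vectors, an eigenvector for an extreme eigenvalue vanishes nowhere. This proves (1).

The projection of $v$ to any eigenspace of $C'$ is $f(C')v$ for a polynomial $f$ of degree at most $|\cS'|-1$. So it vanishes at all places at distance at least $|\cS'|$ from $\cS$. If $0\in\cS'$, we project to the kernel of $C'$ and obtain (2), and with it (3). If $0\notin\cS'$, then $|\cS'|=n$, and a gap of length at least $2n+1$ in $\cS$ would give an eigenvector vanishing at two consecutive places.
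\end{proof}

\begin{lem}\label{prop}
Let $0\ne v\in V_\nu[\mu]$ be a solution of a system.
\begin{enumerate}
\item If $\cS_2(v)=\{0\}\ne\cS_1(v)$, then $m_1\le d_2$. If $\cS_1(v)=\{0\}\ne\cS_2(v)$, then $m_2\le d_1$.
\item If $N=0$ and neither support is $\{0\}$, then $\nu$ is a chain weight.
\item If $\cS_1(v)=\{j\}$ with $j>0$ and the pair $2$ is a swap, then $\cS_2(v)\subseteq\{j,j+d_1\}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) In the first case, (\ref{e}) and Lemma \ref{gap}(1) give $[e,e+N]=\cS_1(v)\subseteq J_1$. This set is not $\{0\}$ and does not contain $1$, so $m_1\le e\le d_2$. The second case follows by reversal.

(2) As $0$ lies in neither $I_{12}$ nor $I_{23}$, we have $\nu_2<\mu_3$ or $\nu_2>\mu_1$. In the first case $I_{23}=[\mu_3-\nu_2,\mu_3-\nu_3]$, so $\nu_2=\nu_3$. The second case follows by reversal.

(3) We have $\cS_{13}(v)=\cS_{12}(v)=\{j\}$, so $N=0$. Since $d_2=0$, parts (1) and (2) show that $\nu$ is a chain weight. Now use (\ref{chain}).
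\end{proof}

\subsection{Racah polynomials}
It is well known that the two eigenbases are related by Racah polynomials; see for example \cite{CGPV}. We need the parameters in the situation (\ref{e}). Put $\delta=d_1+2e$ and $D=N+d_1+d_2+e+2$, and label the pattern with $\cS_1=\{e+x\}$ by $x\in[0,N]$. The Gelfand--Tsetlin formulas \cite[Section 2]{Mo} show that the diagonal entries of $C_2$ are $\alpha_x+\beta_x$ and that the square of the entry in position $(x,x+1)$ is $\alpha_x\beta_{x+1}$. Here $\beta_0=0$ and
\begin{align*}
\alpha_x&=\frac{(N-x)(x+e+1)(x+D)(x+\delta+1)}{(2x+\delta+1)(2x+\delta+2)},\\
\beta_x&=\frac{x(x+d_1+e)(x+\delta+N+1)(N+d_2-e+1-x)}{(2x+\delta)(2x+\delta+1)}.
\end{align*}
After rescaling the basis, $C_2$ therefore sends a coordinate vector $f$ to
\[x\mapsto\alpha_x(f(x)-f(x+1))+\beta_x(f(x)-f(x-1)).\]
This is the difference operator of the Racah polynomials with parameters $(-N-1,\,N+1+d_2,\,e,\,d_1+e)$ in \cite[Section 9.2]{KLS}. So the eigenvector with $\cS_2=\{n\}$ has coordinates
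\begin{equation}\label{racah}
R_n(x)=\sum_{t=0}^n(-1)^t\prod_{i=0}^{t-1}g_i\,(y_x-y_i),
\end{equation}
where
\[
y_x=x(x+\delta+1),\qquad g_i=\frac{(n-i)(n+d_2+1+i)}{(i+1)(N-i)(e+1+i)(D+i)}.
\]
In particular, if $\cS_2(v)=\{0,n\}$ with $n>0$, then $R_n$ is constant on the set of $x\in[0,N]$ with $e+x\notin\cS_1(v)$.

\begin{lem}\label{tight}
Consider a simple system with $d_2<m_1<\infty$ and $d_1<m_2<\infty$. Suppose that $V_\nu$ contains a nonzero solution $v$ and that $N\ge1$. Then $m_1=m_2=2$. If in addition $\mu=(1,1,0)$, then $\nu=(3,1,-2)$ and $\cS_1(v)=\cS_2(v)=\{0,2\}$.
\end{lem}
\begin{proof}
Write $\cS_i=\cS_i(v)$. If both pairs are swaps, there is nothing to prove.

(a) Suppose that neither pair is a swap. Assume first that $|\cS_1|=1$. By Lemma \ref{gap}(1), $\cS_2=\{0,2\}$, $N=2$ and $\cS_1=\{e+1\}$. Then $e+1=m_1>d_2$ gives $e=d_2$, and $1\notin\cS_2$ gives $R_1(1)=0$. But
\[
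R_1(1)=1-\frac{(d_2+2)(d_1+2d_2+2)}{2(d_2+1)(d_1+2d_2+4)}>0.
\]
By this contradiction and its reverse, $\cS_i=\{0,m_i\}$ for $i=1,2$, and so $e=0$. Lemma \ref{gap}(2) gives $m_i\le3$ and $m_i\le N\le m_i+1$.

By reversal it suffices to exclude $m_1=3$. In that case $R_{m_2}(1)=R_{m_2}(2)$. By (\ref{racah}) this means $g_1y_2=1$, that is,
\[
(m_2-1)(m_2+d_2+2)(d_1+3)=2(N-1)(N+d_1+d_2+3).
\]
For $(m_2,N)=(2,3)$ this reads $(d_1-1)d_2=12$, contrary to $d_1<2$. For $(3,3)$ it reads $(d_1+1)(d_2+3)=0$, which is impossible. For $(3,4)$ it reads $d_1(d_2+2)=6$. By reversal we then also have $d_2(d_1+2)=6$. Hence $d_1=d_2$ and $(d_1+1)^2=7$, which is impossible.

(b) Suppose that exactly one pair is a swap. By reversal we may take it to be the pair $1$. Then $d_1=0$ and $d_2\le1$. Put $m=m_2$ and apply Lemma \ref{gap} to $\cS_{23}(v)=\cS_{13}(v)$. We get $\cS_2=\{0,m\}$, $m\le3$ and $m\le N\le m+1$. Also $R_m$ is constant on the $x$ for which $e+x$ is odd.

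If $e=1$, then $d_2=1$ and $R_m(0)=R_m(2)$. This means $6g_1=1$, or $(m-1)(m+3)=(N-1)(N+5)$, contrary to $N\ge m$. So $e=0$. If $N\ge3$, then $R_m(1)=R_m(3)$, which means $12g_1(1-6g_2)=1$. The values of $12g_1(1-6g_2)$ are
\[
\begin{array}{c|ccc}
(m,N)&(2,3)&(3,3)&(3,4)\\\hline
d_2=0&1&15/14&15/14\\
d_2=1&15/14&15/14&10/9
\end{array}
\]
Hence $m=2$, and $N=2$ if $d_2=1$.

Finally let $\mu=(1,1,0)$. As $m_1=2$ and $d_1=0$, we are in case (b). So $\nu=(3,1,-2)$ and $\cS_2=\{0,2\}$. By Lemma \ref{gap}(1), $\cS_1$ is neither $\{0\}$ nor $\{2\}$.
\end{proof}

\section{Any number of columns}
\subsection{Extending a chain}
\begin{lem}\label{ext}
Consider a simple system with $n+1$ columns, where $n\ge3$. Let $w\in V_\nu$ be a nonzero solution whose only type on $\{1,\dots,n\}$ is a chain weight $\kappa$. Then either $\nu=(\kappa,\mu_{n+1})$, or $\nu$ is the chain weight of the same kind as $\kappa$ with the same $h$, respectively $H$.
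\end{lem}
\begin{proof}
We may assume that $w$ is a pattern. Consider its slice for row $n$. By (\ref{box}), at most three entries of this row can vary.

If $\kappa=(x,h^{n-1})$, then row $n-1$ is $(x',h^{n-2})$ with $h<x'<x$, and $\nu_3=\dots=\nu_n=h$. The entries in positions $1,2,n$ range over
\[
[\max(\nu_2,x'),\nu_1],\qquad[h,\min(\nu_2,x')],\qquad[\nu_{n+1},h].
\]
If $\kappa=(H^{n-1},y)$, then row $n-1$ is $(H^{n-2},y')$ with $y<y'<H$, and $\nu_2=\dots=\nu_{n-1}=H$. The entries in positions $1,n-1,n$ range over
\[
[H,\nu_1],\qquad[\max(\nu_n,y'),H],\qquad[\nu_{n+1},\min(\nu_n,y')].
\]
In both cases one of the three entries of $w$ is at the bottom of its interval and another is at the top. So $w$ has at most three neighbours. We get $w_1$ by moving a unit from the remaining entry to the bottom one, $w_2$ by moving a unit from the top one to the remaining one, and $w_3$ by moving a unit from the top one to the bottom one.

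We claim that $w$ has no neighbour. Otherwise $w$ is not an eigenvector of $C_n$, by (G1). We have $|\cS_n(w)|\le2$, by simplicity or by Lemma \ref{prop}(3) applied to the components on the last three columns. So $\cS_n(w)$ consists of two elements, and these are not consecutive. Then $C_n^2w$ lies in the span $U$ of $w$ and $C_nw$. By (G1) no pattern has distance two from $w$, so the slice consists of $w$ and its neighbours.

By (G2) and the Clebsch--Gordan rule, the values of $j$ occurring in the slice form an interval. It has at least three elements. Hence $w$ has at least two neighbours, and all three intervals have positive length. The second largest $j$ then has multiplicity two. It follows that the slice is $\{w,w_1,w_2,w_3\}$, that the multiplicities are $1,2,1$, and that $U$ is the sum of the two outer eigenspaces. If $\theta$ is the middle eigenvalue, then $(C_n-\theta)w_1\in U$. This vector has a zero coefficient at $w_2$ and a positive one at $w_3$. No vector of $U$ has this property, since $C_nw$ has positive coefficients at both. This proves the claim.

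Let $\kappa$ be of the first kind. If $\nu_{n+1}<h$, then the entries in positions $1$ and $2$ cannot increase. So $\nu_1=x$, $\nu_2=h$ and $\nu=(\kappa,\mu_{n+1})$. If $\nu_{n+1}=h<\nu_2$, then the first entry cannot decrease, so $\nu_2=x$. Comparing sums gives $\mu_{n+1}=\nu_1\ge x>\mu_1$, which is absurd. There remains $\nu=(\nu_1,h^n)$, which has one of the two asserted forms.

Let $\kappa$ be of the second kind. If $\nu_n<H$, then the entries in positions $1$ and $n$ cannot increase. So $\nu_1=H$, $\nu_n=y$ and $\nu=(\kappa,\mu_{n+1})$. If $\nu_n=H$, comparing sums gives $y-\nu_{n+1}=\nu_1-\mu_{n+1}>0$. Then the last entry can decrease, so the first cannot increase, and $\nu=(H^n,\nu_{n+1})$.
\end{proof}

\subsection{The zero $2$}
Put $\Omega_A=\sum C_{ab}$, summed over $a<b$ in $A$. By the formula for the Casimir element, $\Omega_A$ acts on vectors of weight $\mu$ and type $\kappa$ on $A$ as $\frac12(\|\kappa+\rho\|^2-\|\mu|_A+\rho\|^2)$. Here $\rho$ is the half sum of the positive roots of $\mathfrak g_A$. For $\ell=4$, let $\omega$ be the scalar by which $\Omega_{1234}$ acts on $V_\nu[\mu]$. If $\{a,b,a',b'\}=\{1,2,3,4\}$, then on this space
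\begin{equation}\label{omega}
\omega=\Omega_{aba'}+\Omega_{abb'}-C_{ab}+C_{a'b'},\qquad 2\omega=\sum_{|A|=3}\Omega_A .
\end{equation}

\begin{lem}\label{low}
Let $\mu=(1^x,0^y)$ with $x,y\ge2$ and $x+y\ge5$. Suppose that $J_x=\{0,2\}$ and that all other pairs are swaps. Then $C_xv=0$ for every solution $v$.
\end{lem}
\begin{proof}
We may assume that $J_c$ contains all nonnegative even integers for $c\ne x$. A solution has even supports on any two columns of equal length, and supports in $\{0,2\}$ on any two columns of different lengths. By Lemmas \ref{prop} and \ref{tight}, (\ref{chain}) and reversal, its possible types on a set $A$ of three columns, not all of equal length, are as follows.
\[
\begin{array}{c|ccc}
&\text{small}&\text{middle}&\text{large}\\\hline
\mu|_A=(1,1,0)&(1,1,0)&(3,1,-2)&(3,3,-4)\\
\mu|_A=(1,0,0)&(1,0,0)&(3,0,-2)&(5,-2,-2)\\
\text{each of the three supports}&\{0\}&\{0,2\}&\{2\}\\
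\Omega_A&0&10&22
\end{array}
\]
For $j=2$, the eigenvalue of $C_{ab}$ is $6$ if $\mu_a=\mu_b$ and $8$ otherwise.

We first consider a nonzero solution $w\in V_\nu$ for $\mu=(1,1,0,0)$, where $\nu\ne\mu$. Suppose that the middle type does not occur on $\{1,2,3\}$. The small and large parts of $w$ are then its projections to eigenspaces of $C_1$, which commutes with $C_3$. So both parts are solutions. The large part vanishes by Lemma \ref{ext}, since $(3,3,-4,0)$ is not decreasing and the longer chain weight would give $\cS_3=\{3\}$. The small part is killed by all $E_{c,c+1}$, by Lemma \ref{prop}(1), so it vanishes too. This contradiction shows that the middle type occurs. Hence $\cS_{12}(w)=\cS_{23}(w)=\{0,2\}$.

By interlacing, a small type on any $A$ forces $\nu_2,\nu_3\in\{0,1\}$, while a large type forces $\nu_2=3$ or $\nu_3=-2$. So the two cannot both occur. If no small type occurs, apply the first identity of (\ref{omega}), for $ab=12$ and $ab=23$, to the projection of $w$ to the eigenspace $j=0$ of $C_{ab}$. This gives $\omega\in\{20,26\}\cap\{20,28\}$. If no large type occurs, the eigenspaces $j=2$ give $\omega\in\{14,20\}\cap\{12,20\}$. In both cases $\omega=20$, and the second identity of (\ref{omega}) shows that only middle types occur. The first identity now gives
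\begin{equation}\label{opp}
C_{13}w=C_{24}w,\qquad C_{14}w=C_{23}w .
\end{equation}
These equalities, and the absence of large types, also hold if $\nu=\mu$.

To prove the lemma we may restrict to five columns and, after reversal, assume that $\mu=(1,1,1,0,0)$. Applying (\ref{opp}) to the components on $\{1,3,4,5\}$ and $\{1,2,4,5\}$ gives $C_{34}v=C_{15}v=C_{24}v$. So $u=C_{34}v$ is fixed by $s_2$. It is therefore a solution on the columns $2,3,4$, and $0\notin\cS_3(u)$. By the table, all its types on $\{2,3,4\}$ are large. But they are among the types of $v$, none of which is large. Hence $u=0$.
\end{proof}

\subsection{Obstructions}
We return to the system of $(\lambda,\bk)$.

\begin{lem}\label{exist}
If there is an obstruction, then $V_\nu$ contains a nonzero solution for some partition $\nu\ne\mu$.
\end{lem}
\begin{proof}
Let $A=\{p,\dots,q+1\}$ and $n=|A|$. It suffices to find a nonzero solution on these columns in some $V_\kappa$ with $\kappa\ne\mu|_A$, such that replacing $\mu|_A$ by $\kappa$ turns $\mu$ into a partition $\nu$. Indeed, the highest weight vector of $V_\nu$ generates a copy of $V_\kappa$ under $\mathfrak g_A$, and this copy is killed by $E_{c,c+1}$ for $c\notin[p,q]$.

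In cases (A) and (B) we take the chain weight with $h=\mu_{c+1}-j_c$, respectively $H=\mu_c+j_c$, and use (\ref{chain}). The inequalities in Definition \ref{obs} say exactly that $\nu$ is a partition.

In case (C), the pairs with $d_c=0$ are swaps by (\ref{two}), so at these pairs it suffices to check invariance under $s_c$. The weights $\kappa$ below raise the first entry of $\mu|_A$ by $2$ and lower the last by $2$, so $\nu$ is a partition. We work up to shift and reversal.

Let $E_{ab}$ act on $\mathbb R[X_1,\dots,X_n,Y_1,\dots,Y_n]$ as $X_a\partial/\partial X_b-Y_b\partial/\partial Y_a$, and put $u_i=X_iY_i$. Modulo $\sum u_i$, the polynomials of bidegree $(s,t)$ form $V_{(s,0,\dots,0,-t)}$. For the sequence $(0,\dots,0)$, the class of $\sum u_i^2$ is a nonzero solution.

For $(0,\dots,0,1)$ the weight is $(0,\dots,0,-1)$. The polynomials of bidegree $(2,3)$ in the variables with indices $n-1,n$ form a $\mathfrak{gl}_2$-module in which each of $j=0,1,2$ occurs once. So there is $(\alpha,\beta)\ne(0,0)$ such that $Y_n(\alpha u_{n-1}^2+\beta u_n^2)$ has support in $\{0,2\}$. The monomials $Y_nu_i^2$ with $i<n-1$ are killed by $E_{n-1,n}$. Hence the class of
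\[Y_n\big(\alpha(u_1^2+\dots+u_{n-1}^2)+\beta u_n^2\big)\]
is a solution. It is nonzero because $n\ge3$.

For $(0,1,0)$ take $\mu|_A=(1,1,0,0)$ and $\kappa=(3,3,-2,-2)$. By interlacing, only middle types occur on three columns. So the weight space has dimension $3$, and each of $C_1,C_2$ has the eigenspaces $j=0,1,2$. Choose $v\ne0$ orthogonal to the two eigenvectors with $j=1$. Here $\omega=20$, so (\ref{omega}) gives $C_3=C_1$ on the weight space. Thus $v$ is a solution.
\end{proof}

Call the pair $c$ \textit{active} for $v$ if $C_cv\ne0$. Let $v\ne0$ be a solution in $V_\nu$, $\nu\ne\mu$, of a system with $J_c\subseteq\{0\}\cup Z_c$. Some pair is active, since $v$ is not a highest weight vector. Every maximal interval $p,\dots,q$ of active pairs satisfies
\begin{equation}\label{room}
m_p\le d_{p-1},\qquad m_q\le d_{q+1}.
\end{equation}
This follows from Lemma \ref{prop}(1), applied to components. At the ends of the diagram it holds because $d_0=\infty$ and the elements of $Z_{\ell-1}$ are at most $\mu_\ell=d_\ell$.

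\begin{thm}\label{simple}
Let $\nu\ne\mu$ be a partition and let $v\in V_\nu$ be a nonzero solution. Suppose that $\cS_c(v)$ has at most one positive element whenever $c$ is not a swap. Then there is an obstruction.
\end{thm}
\begin{proof}
Replace $J_c$ by $\{0\}\cup\cS_c(v)$ for the pairs that are not swaps. The resulting system is simple. Choose a shortest interval $p,\dots,q$ of active pairs that satisfies (\ref{room}). If $p=q$, it is an obstruction of type (A). So let $p<q$. By minimality,
\begin{equation}\label{tt}
m_c>d_{c+1}\quad\text{and}\quad m_{c+1}>d_c\qquad(p\le c<q).
\end{equation}

Suppose first that $m_p=\dots=m_q=2$. Then $d_p,\dots,d_q\le1$. By (\ref{two}), the pairs with $d_c=0$ are swaps and those with $d_c=1$ have $\mu_{c+1}\equiv1\pmod5$. For two successive pairs of the latter sort the numbers $\mu_{c+1}$ would differ by $1$, so there is at most one. Since all the pairs are active, Lemma \ref{low} leaves only the sequences listed in (C).

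Otherwise there is $c$ with $p\le c<q$ and $m=\max(m_c,m_{c+1})\ge3$. Put $A=\{c,c+1,c+2\}$. We proceed in three steps.

(1) By (\ref{tt}) and Lemmas \ref{tight} and \ref{prop}, every type of $v$ on $A$ is $\mu|_A$ or a chain weight. The part $v_0$ of type $\mu|_A$ is the projection of $v$ to $\ker C_c$, and also its projection to $\ker C_{c+1}$. Each $C_i$ commutes with one of $C_c,C_{c+1}$, so $v_0$ is a solution. We replace $v$ by the nonzero solution $v-v_0$. One of the supports $\cS_c(v),\cS_{c+1}(v)$ is now $\{m\}$. By (\ref{chain}), at most one chain weight of each kind occurs on $A$.

(2) Suppose that both kinds occur, and write $v=v_++v_-$ accordingly. We show that $v_+$ is a solution. By symmetry assume $m=m_c$. Then (\ref{chain}) gives $\cS_{c+1}(v)=\{m-d_{c+1},m+d_c\}$, and both numbers are positive. If $c+1$ is not a swap, they are equal, so $d_c=d_{c+1}=0$. If it is a swap, then $d_{c+1}=0$, and $d_c$ is even and less than $2$. Thus $d_c=d_{c+1}=0$ in either case. Both supports are $\{m\}$, and the middle entries of the two types are $\mu_c-m$ and $\mu_c+m$.

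Only the pairs $i=c-1$ and $i=c+2$, when they exist, need to be checked, since the other $C_i$ preserve types on $A$. By simplicity or by Lemma \ref{prop}(3) and its reverse, $|\cS_i(v)|\le2$. So the monic polynomial $f$ of least degree with $f(C_i)v=0$ has degree at most $2$. By (G1) and its reverse, $C_i$ changes each entry of a type on $A$ by at most $1$. As $2m>4$, the vectors $f(C_i)v_+$ and $f(C_i)v_-$ have no type in common. Their sum is zero, so both vanish. Hence $v_+$ is a solution, and we replace $v$ by $v_+$.

(3) Now $v$ has a single type on $A$, and this type is a chain weight. Let $B=\{p',\dots,q'+1\}\supseteq A$ be a maximal interval of columns with this property, and let $\kappa$ be the type on $B$. Suppose that there is a column $q'+2$. By Lemma \ref{ext} and maximality, some type of $v$ on $B\cup\{q'+2\}$ equals $(\kappa,\mu_{q'+2})$. So the last entry of $\kappa$ is at least $\mu_{q'+2}$. This also holds if $q'+1=\ell$, because $\nu$ is a partition. By reversal, the first entry of $\kappa$ is at most $\mu_{p'-1}$ if $p'>1$. By (\ref{chain}), the pairs $p',\dots,q'$ form an obstruction of type (A) or (B).
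\end{proof}

\section{Close zeros}
We use Schur's theorem \cite{Sch} that the Laguerre polynomial $L^{(1)}_{n}$ is irreducible over $\mathbb Q$ for every $n\ge1$. Recall that $L_{k-1}^{(1)}=-L_k'$, where $L_k(X)=\sum_{t=0}^k\binom kt(-X)^t/t!$.

\begin{thm}\label{finite}
For fixed positive integers $k$ and $g$, only finitely many triples $(a,b,k)$ have zeros $j,j'$ with $j<j'\le j+g$.
\end{thm}
\begin{proof}
We may assume $k\ge3$. We use the notation of (\ref{P}).

First fix $j<j'$, and regard $f=P(x_j)$ and $f^*=P(x_{j'})$ as polynomials in $b$ and $d$. As a polynomial in $b$, $f$ has degree $k-1$ and constant leading coefficient. It is divisible by $b-\beta$ for every integer $\beta$ with $j\le\beta<k$. These factors do not vanish for $b\ge k$. Let $\tilde f$ be the quotient of $f$ by their product. At $d=-j-2$ we have $x_j=x_1$, so $f=\binom{b-1}{k-1}$. Hence any nonconstant factor of $\tilde f$ vanishes at a point $(b,d)=(\beta,-j-2)$, where $\beta$ is an integer with $1\le\beta<\min(j,k)$.

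At such a point $x_{j'}-x_s=(j'-s)(j'-j-1+s)$ is positive for $1\le s<j'$. Also $\binom{\beta-t}{k-t}$ is zero for $t\le\beta$ and has sign $(-1)^{k-t}$ for $\beta<t\le k$. So the nonzero terms of $f^*$ in (\ref{P}) are those with $\beta<t\le\min(j',k)$, and all have sign $(-1)^{k-1}$. Thus $f^*$ does not vanish there. Consequently $\tilde f$ and $f^*$ are coprime, and by B\'ezout's theorem they have finitely many common zeros.

If the theorem were false, there would therefore be a sequence of triples along which $j\to\infty$. Then $b\to\infty$, $x_{j'}/x_j\to1$, and $x_s/x_j\to0$ for $s<k$. The $t$-th term of $P(x_j)$ is
\[(1+o(1))\,\frac{(-1)^{t-1}b^{k-t}x_j^{t-1}}{(k-t)!\,t!^2}.\]
Since $P(x_j)=0$, neither the first nor the last term can dominate the others. So along a subsequence $x_j/b$ tends to some $u$ with $0<u<\infty$. The polynomials $k!\,P(bX)/b^{k-1}$ then converge coefficientwise to $F(X)=(1-L_k(X))/X$. Their distinct roots $x_j/b$ and $x_{j'}/b$ both tend to $u$, so $u$ is a multiple root of $F$. It follows that $L_k'(u)=0$, and by Schur's theorem $u$ has degree $k-1$ over $\mathbb Q$. But then $u$ cannot be a multiple root of the rational polynomial $F$, which has degree $k-1$.
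\end{proof}

\section{Presentations of Specht modules}
\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{suff}]
An active pair is singular, so the first assertion follows from Lemma \ref{transl} and (\ref{room}). Since $1$ is never a zero, it implies (1). Under the hypothesis of (2) we have $d_{c+1}\le1$ for all $c\ge1$, so (1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion follows from Lemmas \ref{transl} and \ref{exist}. Suppose that $(\lambda,\bk)$ is separated and that $\bk$ does not present $S^\lambda$. Among the nonzero solutions $v\in V_\nu$, for partitions $\nu\ne\mu$, choose one that minimizes $\sum_c|\cS_c(v)|$. If an active pair has no singular neighbour, then by (\ref{room}) it is an obstruction by itself. So assume that every active pair has a singular neighbour. It suffices to verify the hypothesis of Theorem \ref{simple}.

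Suppose that $c$ is not a swap and that $\cS_c(v)$ has at least two positive elements. Let $m$ be the largest. By separation, $m$ differs by more than $2z+1$ from every other element of $J_c$, including $0$. Let $\Pi$ be the projection to the $m$-th eigenspace of $C_c$.

Let $c'=c\pm1$ be a pair and let $w$ be a component of $v$ on the three columns of $c$ and $c'$. Besides $\cS_c(w)$, there is a second support of $w$ with at most $z$ positive elements. We may take $\cS_{c'}(w)$ if $c'$ is not a swap, and otherwise the support on the two outer columns, which equals $\cS_c(w)$. By Lemma \ref{gap}(3), if $m\in\cS_c(w)$ then $\cS_c(w)=\{m\}$. So $\Pi w$ is $0$ or $w$, and therefore $\cS_{c'}(\Pi v)\subseteq\cS_{c'}(v)$. All other $C_i$ commute with $\Pi$. Thus $\Pi v$ is a nonzero solution that contradicts the choice of $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Let $\mathcal E(k_0)$ consist of the triples $(a,b,k)$ with $k\le k_0$ that have two distinct zeros at distance at most $2k_0-1$. It is finite by Theorem \ref{finite}. Since a triple has at most $k-1$ zeros, $\mathcal E(2)$ is empty, and under the hypothesis of the theorem $z\le k_0-1$. Hence $(\lambda,\bk)$ is separated.
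\end{proof}

\subsection{Applications}
A sufficient condition for $\bk=(2,\dots,2)$ is given in \cite[Examples 6.3(3)]{MMS}. We can now settle this case.

\begin{cor}
Let $\mu_\ell\ge2$. Then $(2,\dots,2)$ fails to present $S^\lambda$ if and only if one of the following holds.
\begin{enumerate}
\item For some pair $c$ and some integer $j$ with $2\le j\le\min(d_{c-1},d_{c+1})$, we have $(j-1)(j+d_c+2)=4(\mu_{c+1}-1)$.
\item For some pairs $p<q$ we have $\mu_p=\dots=\mu_{q+1}=b$, where $4b-2=j(j+1)$ for an integer $j$ with $2\le j\le\min(d_{p-1},d_{q+1})$, and either $b=2$ or $(q-p+1)j\le\max(d_{p-1},d_{q+1})$.
\end{enumerate}
\end{cor}
\begin{proof}
By (\ref{P}), the zeros of $(a,b,2)$ are the positive integers $j$ with $(j-1)(j+a-b+2)=4(b-1)$. So (1) describes the obstructions with $p=q$, and (2) describes those with $p<q$ whose columns have equal length. By Theorem \ref{bounded}, it remains to see that there are no others.

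For type (C) this follows from (\ref{two}), which gives $d_c=4(\mu_{c+1}-2)$. For types (A) and (B), substituting $j=b-h$ or $j=H-a$ gives $\mu_c=\phi(\mu_{c+1})$ for $p\le c\le q$, where
\[
\phi(b)=h+2+\frac{4h}{b-h-1}\qquad\text{or}\qquad\phi(b)=H-1-\frac{4(b-1)}{H-b+2}.
\]
If $h=0$, all these columns have length $2$. Otherwise $\phi$ is strictly decreasing on the relevant range. Then $\mu_c=\phi(\mu_{c+1})\le\phi(\mu_{c+2})=\mu_{c+1}$ forces $\mu_c=\mu_{c+1}=\mu_{c+2}$.
\end{proof}

\begin{exs}\label{exs}
(1) Let $\lambda=(5,4,3,2,1)$ and $k_1=2$. Then $3\in Z_1$, so Theorem \ref{old} does not apply. By Theorem \ref{suff}(2), every $\bk$ presents $S^\lambda$.

(2) The only zero of $(12,11,9)$ is $2$. Let $\mu=(12^x,11^y)$ with $x,y\ge1$, let $k_x=9$, and let all other pairs be swaps. Then $z=1$. An obstruction must consist of all the pairs, since $d_1,\dots,d_{\ell-1}\le1$. If $x,y\ge2$, types (A) and (B) would require a swap with the zero $3$. So $\bk$ presents $S^\lambda$ if and only if $(x-1)(y-1)\ge2$.

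(3) Separation cannot be omitted from Theorem \ref{main}. For $j=1,\dots,6$ we have
\[
\Sigma_{7,6,5}(j)=15,\,0,\,0,\,36,\,-63,\,132,\qquad\Sigma_{6,6,5}(j)=10,\,6,\,0,\,20,\,-18,\,42 .
\]
Let $\mu=(10,7,6,6,3)$ and $\bk=(1,5,5,1)$. Then $Z_1=Z_4=\emptyset$, $Z_2=\{2,3\}$, $Z_3=\{3\}$ and $(d_1,d_2,d_3,d_4)=(3,1,0,3)$. No single pair is an obstruction. For the pairs $2,3$, type (A) would require $3+3\le d_1$, type (B) would require $2+3\le d_4$, and type (C) would require $2\in Z_3$. So there is no obstruction.

On the other hand, $V_{(10,6,3)}[(7,6,6)]$ has dimension $4$ by (\ref{e}). The conditions at the two pairs define subspaces of dimensions $3$ and $2$, which meet nontrivially. As in the proof of Lemma \ref{exist}, $M^\lambda/SGR^\lambda(\bk)$ contains $S^{\nu'}$ for $\nu=(10,10,6,3,3)$.
\end{exs}

\begin{rem}
By Theorem \ref{suff}(2), the maximal choice $\bk=(2,1)$ presents $S^{(3,2)}$, although the first two columns both have length $2$. So the converse stated in Theorem 2.1 of the arXiv version of \cite{FHW}, which is valid for two columns, does not extend to all shapes.
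\end{rem}

\end{document}
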